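\documentclass[11pt, oneside]{article}
\usepackage{geometry}
\usepackage{amssymb, amsmath, amsthm, mathrsfs}
\usepackage{hyperref}

\newcommand{\calMor}{\mathscr{M}\mathit{or}}
\newcommand{\calSec}{\mathscr{S}\mathit{ec}}
\newcommand{\Ga}{{\mathbf{G}}_{\rm a}}
\newcommand{\Gm}{{\mathbf{G}}_{\rm m}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\A}{\mathbf{A}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\sm}{{\rm sm}}
\newcommand{\sh}{{\rm sh}}
\newcommand{\red}{{\rm red}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Mor}{Mor}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\R}{R}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
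\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\title{\textbf{MODULI SPACES OF MORPHISMS INTO ARBITRARY ALGEBRAIC GROUPS}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine exactly when the functor of morphisms from a finite type scheme into an algebraic group is represented, on geometrically reduced test schemes, by a smooth group scheme. We also treat sections of non-constant group schemes, prove a theorem of Lang--N\'eron type for the component groups, and exhibit an obstruction to representability that does not come from the additive group.
\end{abstract}

\tableofcontents

\section{Introduction}

Let $X$ be a scheme and $G$ a group scheme, both of finite type over a field $k$. When $X$ is not proper, the functor $\calMor(X,G)\colon T \mapsto \Mor_T(X_T,G_T)$ is rarely representable, because its tangent space $\calO(X)\otimes_k \Lie(G)$ is rarely finite-dimensional. For instance, Brion \cite[Th.\,1]{brion} showed that, if $X$ is itself an algebraic group and $G$ is not \'etale, then representability is equivalent to $\dim_k\calO(X)<\infty$.

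Rosengarten discovered that much more is true on geometrically reduced test schemes. For a group functor $F$ on $k$-schemes, let us say that {\em $F^+$ exists} if there is a subgroup functor $F^+\subset F$, represented by a smooth $k$-group scheme, with $F^+(T)=F(T)$ for all geometrically reduced $T$. Such a subfunctor is unique. The main result of \cite[Th.\,1.4]{ros} is that $\calMor(X,G)^+$ exists, and has finitely generated component group, under three hypotheses: $X$ is geometrically reduced, $G$ is solvable, and $G$ does not contain $\Ga$ (as a closed subgroup scheme). Here and below, component groups are taken over a separable closure $k_s$.

These hypotheses are motivated in \cite[App.\,B]{ros} by typical situations in which representability fails, but none of them is necessary. Our aim is to replace them by a necessary and sufficient condition, valid for every $X$ and every $G$.

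The answer is expressed in terms of the ring
\[
A := \calO(X_{k_s})
\]
and its nilradical $N$. The ring $A$ need not be Noetherian, but it has finitely many minimal primes, and their residue fields $\kappa(\fp)$ are finitely generated over $k_s$ (Lemma \ref{ringA}). We call a minimal prime {\em essential} if it is not maximal. We begin with the case in which the answer is simplest. It covers all $X$ when $G$ is smooth, all $G$ when $X$ is geometrically reduced, and all pairs when $k$ is perfect.

\begin{theorem}
\label{mainconstant}
Let $X$ be a $k$-scheme and $G$ a $k$-group scheme, both of finite type. Suppose that at least one of $X_{\red}$ and $G_{\red}$ is geometrically reduced. Then $\calMor(X,G)^+$ exists if and only if the following two conditions hold:
\begin{itemize}
\item[(a)] $G$ is \'etale, or $N$ is finite-dimensional over $k_s$.
\item[(b)] For every essential prime $\fp$, the group $G_{\kappa(\fp)}$ does not contain $\Ga$.
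\end{itemize}
When they hold, the component group of $\calMor(X,G)^+$ is finitely generated.
\end{theorem}

\begin{corollary}
\label{geomred}
If $X$ is geometrically reduced, then $\calMor(X,G)^+$ exists if and only if $\calO(X)$ is finite-dimensional or $G_{k_s}$ does not contain $\Ga$.
\end{corollary}

\begin{example}
Let ${\rm char}(k)=p$, let $a\in k - k^p$, and let $W_a$ be the wound group $\{x+x^p+ay^p=0\}$ of \cite[Ex.\,1.1]{ros}. Let $X$ be integral, affine and of positive dimension, but not necessarily geometrically reduced. Then $\calMor(X,W_a)^+$ exists precisely when $a$ is not a $p$th power in $k(X)$.
\end{example}

To handle the remaining pairs, it is natural to let the group vary over $X$. For a separated $X$-group scheme $G$ of finite type, put
\[
\calSec(G)(T) := \Mor_X(X_T,G),
\]
so that $\calMor(X,G)=\calSec(G_X)$ for a $k$-group $G$. A section over $X_{k_s}$ is {\em algebraically trivial} if it and the identity section belong to one family parametrized by a smooth connected $k_s$-variety. When $G$ is pulled back from $\calO(X)$, such a section defines a point of $G(\kappa(\fp))$ for each minimal prime $\fp$ (Lemma \ref{descendfamily}).

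\begin{theorem}
\label{maingeneral}
Let $X$ be any $k$-scheme of finite type, and let $G$ be any separated group scheme of finite presentation over $\calO(X)$. Let $\omega$ be the conormal module of the identity section of $G_A$. Then $\calSec(G_X)^+$ exists if and only if the following three conditions hold:
\begin{itemize}
\item[(a)] $\Hom_A(\omega,N)$ is finite-dimensional over $k_s$.
\item[(b)] For every essential prime $\fp$, the group $G_{\kappa(\fp)}$ does not contain $\Ga$.
\item[(c)] For every essential prime $\fp$, the algebraically trivial sections have solvable image in $G(\kappa(\fp))$.
\end{itemize}
If $k$ is perfect, then {\rm (b)} implies {\rm (c)}.
\end{theorem}

This applies to $\calMor(X,G)$ for all $X$ and $G$, and to all separated group schemes of finite type over an affine $X$. Over a general reduced base we prove the following.

\begin{theorem}
\label{mainreduced}
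Let $X$ be a reduced $k$-scheme of finite type and $G$ a separated $X$-group scheme of finite type. Suppose that no generic fiber of $G_{k_s}\to X_{k_s}$ contains $\Ga$.
\begin{itemize}
\item[(i)] If $k$ is perfect, then $\calSec(G)^+$ exists.
\item[(ii)] If the generic fibers are solvable, then $\calSec(G)^+$ exists, does not contain $\Ga$, and has finitely generated component group. If they are unipotent, then it is of finite type.
\end{itemize}
\end{theorem}

Part (ii) extends Rosengarten's theorem to non-constant groups. Its finiteness assertion also extends to solvable groups the theorem of Lang and N\'eron \cite{langneron}, which we use in the proof. Part (i) applies to groups that are far from solvable, such as anisotropic semisimple groups over complex surfaces.

It is natural to hope that (a) and (b) always suffice, and that the component group is always finitely generated. Both statements are false.

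\begin{theorem}
\label{mainexamples}
\begin{itemize}
\item[(i)] Over every imperfect field $k$ there is a smooth affine group scheme $G$ over $\A^1$ such that $\calSec(G)^+$ exists but $\calSec(G|_{\A^1-\{0\}})^+$ does not.
\item[(ii)] If $k$ is separably closed of characteristic $p$ and $[k:k^p]\geq p^{2p^4+2}$, then there are an affine $k$-group $G'$ of finite type, an integral affine curve $X$, and a dense open $X^\circ\subset X$ such that $\calMor(X,G')^+$ exists but $\calMor(X^\circ,G')^+$ does not.
\item[(iii)] There is a smooth affine group scheme $G$ over $\A^2_{\C}$ such that $\calSec(G)^+$ is the constant group scheme attached to a free group of infinite rank.
\end{itemize}
\end{theorem}

\begin{remark}
By (i), the conclusion of Theorem \ref{mainreduced}(i) characterizes perfect fields. By (ii), condition (c) of Theorem \ref{maingeneral} cannot be dropped, nor replaced by any condition on the groups $G_{\kappa(\fp)}$ alone, even for constant $G$. We do not give a necessary and sufficient condition for non-constant groups that are not defined over $\calO(X)$. Already for a vector bundle, the answer there depends on its space of global sections and not on its generic fiber.
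\end{remark}

The proof in \cite{ros} bounds the morphisms themselves, by means of geometric class field theory. For representability we bound only their derivatives. The tangent vectors to smooth families of sections form a vector space $\fl$, and we show that $F^+$ exists exactly when $\fl$ is finite-dimensional. This is an analogue, over arbitrary fields, of Ramanujam's criterion for a group of automorphisms to be algebraic \cite{ramanujam}. Since the criterion is linear, nilpotents and inseparability cause little trouble. The poles of the elements of $\fl$ along a divisor at infinity are then controlled by the Maurer--Cartan form on a model built from a N\'eron model. This works whether or not the divisor is geometrically reduced.

In \S\ref{criterionsection} we prove the criterion just described. Section \ref{groupsection} contains the group theory that we need, and \S\ref{boundsection} the boundedness results. We prove the assertions about existence in \S\ref{existencesection} and those about component groups in \S\ref{componentsection}. Theorem \ref{mainexamples} is proved in Appendix \ref{examplesection}.

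\section{A tangential criterion for representability}
\label{criterionsection}

In this section $X$ is a $k$-scheme of finite type, $G$ is a separated $X$-group scheme of finite type with identity $e$, and $F:=\calSec(G)$. The functor $F$ is an fpqc sheaf and commutes with filtered direct limits of $k$-algebras. Its Lie algebra is $\Lie(F)=\Hom(e^*\Omega^1_{G/X},\calO_X)$. Because $G$ is separated, two elements of $F(T)$, with $T$ reduced and of finite type, are equal once they agree on a dense open subscheme of $T$.

\begin{lemma}
\label{galois}
$F^+$ exists if and only if $(F_{k_s})^+$ does, and then $(F^+)_{k_s}=(F_{k_s})^+$.
\end{lemma}

\begin{proof}
A geometrically reduced $k_s$-scheme is geometrically reduced over $k$, which gives one direction. Conversely, suppose that $M:=(F_{k_s})^+$ exists. It is Galois-stable by uniqueness. Each component of $M$ has a $k_s$-point, and this point comes from $F(k')$ for some finite $k'/k$. Hence the component has finite Galois orbit, and the union $M'$ of this orbit is quasi-projective. The scheme $M'$ and its map to $F_{k_s}$ descend to a finite Galois extension $k'/k$. By fpqc descent, the result is a Galois-stable subfunctor of $F_{k'}$. It therefore carries a descent datum, which is effective by quasi-projectivity. The disjoint union of the descended schemes is a smooth subfunctor of $F$. It has the required properties, since these may be checked over $k_s$.
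\end{proof}

{\em From now until the appendix, $k$ is separably closed.}

\begin{definition}
A {\em family} is a triple $(T,t,f)$, where $T$ is a smooth connected $k$-variety, $t\in T(k)$, and $f\in F(T)$ satisfies $f(t)=1$. We write $F(k)^0\subset F(k)$ for the union of the sets $f(T(k))$, and $\fl\subset\Lie(F)$ for the union of the images of the differentials $df_t$, over all families.
\end{definition}

The inverse of a family is a family, and families over $T$ and $T'$ have a product over $T\times T'$. Thus $F(k)^0$ is a subgroup, namely that of algebraically trivial sections, and $\fl$ is a $k$-subspace. Both are stable under conjugation by $F(k)$.

For a finite closed subscheme $Z\subset X$, let $J_Z:=\R_{Z/k}(G_Z)$. This is a $k$-group scheme of finite type \cite[\S7.6, Th.\,4, Prop.\,5]{blr}, since the fibers of $G$ are quasi-projective. Let $\rho_Z\colon F\to J_Z$ be the restriction map.

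\begin{lemma}
\label{jets}
\begin{itemize}
\item[(i)] A finite-dimensional subspace of $\Lie(F)$ injects into $\Lie(J_Z)$ for all large $Z$.
\item[(ii)] Let $(T,t,f)$ be a family. For all large $Z$, there are a dense open $T'\subset T$, a smooth connected locally closed $Q\subset J_Z$, and $s\in F(Q)$ with the following properties: $\rho_Zf$ induces a faithfully flat map $T'\to Q$, the map $\rho_Zs$ is the inclusion of $Q$, and $f=s\circ\rho_Zf$ on $T'$. Moreover, $\dim Q\leq\dim\fl$.
\end{itemize}
\end{lemma}

\begin{proof}
An element $g\in F(C)$, with $C$ a $k$-algebra, that is killed by every $\rho_Z$ is trivial. Indeed, over an affine open of $X$, the ideal of the closed subscheme $g^{-1}(e)\subset X_C$ lies in $\bigcap_Z(I_Z\otimes_kC)=(\bigcap_ZI_Z)\otimes_kC$, which vanishes by Krull's theorem. Taking $C=k[\epsilon]$ gives (i).

It also follows that $T\times_FT$ is the intersection of the closed subschemes $T\times_{J_Z}T$ of $T\times T$. By the Noetherian property, it equals $T\times_{J_Z}T$ for large $Z$. The closure of $\rho_Zf(T)$ is geometrically integral, so generic flatness and generic smoothness provide $T'$ and $Q$. Since $T'\times_QT'=T'\times_FT'$, the element $f|_{T'}$ descends to the desired $s$. Finally, for $q\in Q(k)$, the family $(Q,q,s(q)^{-1}s)$ has injective differential, because its composition with $\rho_Z$ is an immersion.
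\end{proof}

\begin{proposition}
\label{criterion}
$F^+$ exists if and only if $\fl$ is finite-dimensional. In that case $\fl=\Lie(F^+)$, and $F(k)^0$ is the group of $k$-points of the identity component of $F^+$.
\end{proposition}

\begin{proof}
If $F^+$ exists, then its identity component is a family through which every family factors. This proves everything except the ``if'' direction. So assume that $d:=\dim\fl$ is finite. We consider only those $Z$ for which $\fl\to\Lie(J_Z)$ is injective.

We first claim that
\begin{equation}
\label{rigid}
\mbox{a family $f$ with $\rho_Zf=1$ is trivial.}
\end{equation}
Apply Lemma \ref{jets}(ii) with some $Z'\supset Z$. Then $\rho_Zs=1$, so the injective differential of $s(q)^{-1}s$ takes values in $\ker(\fl\to\Lie(J_Z))=0$. Thus $Q$ is a point, and $f$ is constant on $T'$, hence on $T$. This proves (\ref{rigid}).

By taking products, we may choose a family $f$ whose differential has image $\fl$. Take $Z$, $Q$ and $s$ as in Lemma \ref{jets}(ii), and let $H$ be the closure of $Q$. The differential of $\rho_Zf$ at the base point has rank $d$, so $\dim H\geq d$. On the other hand, the image in $J_Z$ of any family has dimension at most $d$, by Lemma \ref{jets}(ii) applied with a larger subscheme. For any family $g$, the closure of the image of $f\cdot g$ is irreducible and contains $H$, so it equals $H$. Hence $H$ contains the image of every family. Taking $g=f^{-1}$, we see that $H$ is a subgroup. It is geometrically integral, and so it is smooth and connected.

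Replacing $s$ by $x\mapsto s(q)^{-1}s(qx)$ for some $q\in Q(k)$, we may assume that $1\in Q$ and $s(1)=1$. Multiplication $Q\times Q\to H$ is faithfully flat, and its fiber product with itself is an open neighborhood of the identity in $H^3$. On this fiber product, $s(x)s(y)s(y')^{-1}s(x')^{-1}$ is a family killed by $\rho_Z$. By (\ref{rigid}), the element $s(x)s(y)$ therefore descends to some $\sigma\in F(H)$, and $\rho_Z\sigma$ is the inclusion. Two more applications of (\ref{rigid}) show that $\sigma$ is a homomorphism and that $g=\sigma\rho_Zg$ for every family $g$. So $\sigma$ identifies $H$ with a subgroup functor of $F$ through which all families factor. In particular, $F(k)$ normalizes $H$.

Let $M$ be the disjoint union of the cosets $\gamma H$ for $\gamma\in F(k)/H(k)$. By descent, an element of $F(k)$ that lies in $H$ over some nonempty $k$-scheme lies in $H(k)$. Distinct cosets are therefore disjoint, and $M$ is a smooth subgroup functor of $F$.

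It remains to show that $M(T)=F(T)$ for geometrically reduced $T$. By localization and passage to the limit, we may assume that $T$ is connected and of finite type. Let $g\in F(T)$. The condition $g\in\gamma H$ says that $\rho_Z(\gamma^{-1}g)$ lands in $H$ and that $\gamma^{-1}g=\sigma\rho_Z(\gamma^{-1}g)$. On a reduced scheme of finite type, it may thus be checked on a dense open subscheme. On the smooth locus of an irreducible component of $T$, the element $g$ is a translate of a family. So each irreducible component maps into a single coset. These cosets coincide because $T$ is connected, and it follows that $g\in M(T)$.
\end{proof}

\section{Groups that do not contain $\Ga$}
\label{groupsection}

Here we give two situations in which the absence of $\Ga$ forces solvability, and we describe the solvable groups that result. Throughout, $K$ is an extension field of $k$, and all groups are of finite type.

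We will use four known facts.
\begin{itemize}
\item[(G1)] A $K$-group $G$ has a largest smooth closed subgroup $G^{\sm}$. It receives every map from a smooth $K$-scheme to $G$, and its formation commutes with separable extension \cite[Lem.\,C.4.1, Rem.\,C.4.2]{cgp}. We write $G^{\sm,0}$ for its identity component.
\item[(G2)] A connected $K$-group is an extension of an abelian variety by an affine group scheme. See \cite[\S9.2, Th.\,1]{blr} for smooth groups; in general, divide first by a large Frobenius kernel. In particular, the derived group of a smooth connected group is affine.
\item[(G3)] In a smooth connected affine group not containing $\Ga$, every split torus is central. Indeed, a non-central cocharacter produces a nontrivial split unipotent subgroup \cite[Props.\,2.1.8, 2.1.10]{cgp}.
\item[(G4)] A solvable group not containing $\Ga$ does not acquire a copy of $\Ga$ over any separable extension \cite[Lem.\,6.6]{ros}.
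\end{itemize}

\begin{lemma}
\label{constantmaps}
Suppose that $k$ is algebraically closed. Let $H$ be an affine $K$-group containing neither $\Ga$ nor $\Gm$, and let $T$ be a smooth connected $k$-variety. Then every $K$-morphism $T_K\to H$ is constant.
\end{lemma}

\begin{proof}
A theorem of Gabber, proved in \cite[\S3]{florencegille}, states that $H(K[[x]])=H(K(\!(x)\!))$ for such $H$. If $T$ is a curve, then the points at infinity of its smooth completion $\overline{T}$ are $k$-rational. The morphism therefore extends to $\overline{T}_K$, and it is constant because $H$ is affine. In general, any two $k$-points of an affine open of $T$ lie on an irreducible curve. So the morphism is constant on a dense set of $k$-points, hence constant.
\end{proof}

Case (i) of the next lemma is a variant of \cite[Prop.\,A.2]{ros}.

\begin{lemma}
\label{autosolvable}
A smooth connected $K$-group $H$ not containing $\Ga$ is solvable in each of the following cases:
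\begin{itemize}
\item[(i)] $H$ is a quotient of $M_K$ for a smooth connected $k$-group $M$.
\item[(ii)] $k$ is algebraically closed, and there is a dominant $K$-morphism $T_K\to H$ with $T$ a smooth connected $k$-variety.
\end{itemize}
\end{lemma}

\begin{proof}
Both hypotheses pass to the derived group: replace $M$ by its derived group in (i), and use a product of commutators in (ii). By (G2), we may thus assume that $H$ is affine and perfect, and that $M$ is affine. We must show that $H=1$.

A split torus of $H$ is central by (G3). Its weight spaces in a faithful representation are then $H$-stable, and $H$ acts on each with determinant $1$. So all the weights vanish, and $H$ does not contain $\Gm$. In case (ii), Lemma \ref{constantmaps} finishes the proof. In case (i), a maximal torus of $M$ is split, and its image is a geometrically maximal torus of $H$. This image is trivial, so $H$ is unipotent. Being perfect, it is trivial.
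\end{proof}

\begin{lemma}
\label{structure}
Let $H$ be a smooth connected solvable $K$-group not containing $\Ga$. After a finite separable extension of $K$, there are exact sequences of smooth connected groups
\begin{equation}
\label{sequences}
1\longrightarrow\Gm^r\longrightarrow H\longrightarrow W\longrightarrow1,\qquad 1\longrightarrow U\longrightarrow W\longrightarrow P\longrightarrow1,
\end{equation}
where $\Gm^r$ is central, $U$ is wound unipotent, $P$ is commutative, and $P_{K_s}$ contains neither $\Ga$ nor $\Gm$.
\end{lemma}

\begin{proof}
By (G4) we may work over $K_s$ and descend to a finite extension afterwards. By (G1) and (G2), $H$ has a largest smooth connected affine subgroup $L$, and $L$ contains the derived group. So $P:=H/L$ is commutative and has no nontrivial smooth connected affine subgroup. By (G3), $L$ has a unique maximal torus $S\simeq\Gm^r$. It is normal in the connected group $H$, hence central. The quotient $U:=L/S$ is unipotent.

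If $U$ contained $\Ga$, then the inclusion would lift to a morphism $s\colon\A^1\to L$ with $s(0)=1$, since ${\rm Pic}(\A^1)=0$. The morphism $s(x)s(y)s(x+y)^{-1}$ from $\A^2$ to $S$ is constant, so $s$ would embed $\Ga$ in $H$. Thus $U$ is wound.
\end{proof}

\section{Boundedness over valued fields and function fields}
\label{boundsection}

We now prove the two finiteness statements on which the main theorems rest, Propositions \ref{tangentfinite} and \ref{pointsfinite}. Both come from a local result, Proposition \ref{local}.

Recall the notion of boundedness from \cite[\S1.1]{blr}. Let $V$ be separated and of finite type over a discretely valued field $K$. If $V$ is affine, a subset of $V(K)$ is {\em bounded} when each regular function has valuation bounded below on it. In general, a subset is bounded when, for some (equivalently, every) finite affine open cover, it is a finite union of bounded subsets of members of the cover. Boundedness is preserved by images, by products, and by preimages under closed immersions. The integral points of a model of finite type form a bounded set.

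The following lemma is in the spirit of \cite[\S\S7.5, 10.2]{blr}. We include a proof for non-commutative $W$. The use of principal parts follows \cite[Ch.\,VI]{oesterle} and \cite[\S2]{ros}.

\begin{lemma}
\label{neron}
Let $R$ be an excellent discrete valuation ring with fraction field $K$, and let $W$ be a $K$-group as in $(\ref{sequences})$. Then $W$ has a N\'eron model of finite type over $R$.
\end{lemma}

\begin{proof}
Let $v$ be the valuation, $\pi$ a uniformizer, and $K^{\sh}$ the fraction field of a strict henselization $R^{\sh}$. A smooth $K$-group of finite type has a N\'eron model of finite type if and only if its $K^{\sh}$-points are bounded \cite[\S1.3, Th.\,1]{blr}. For a commutative group and excellent $R$, this holds as soon as the group contains neither $\Ga$ nor $\Gm$ over $K^{\sh}$ \cite[\S10.2, Th.\,1]{blr}. So $P(K^{\sh})$ is bounded. In characteristic $0$ we have $U=1$, and we are done.

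In characteristic $p$, there is a normal series $1=U_0\subset\dots\subset U_n=U$ whose quotients are smooth, connected, commutative, $p$-torsion and wound \cite[Prop.\,B.3.2]{cgp}. Each quotient is the kernel of a $p$-polynomial $\Phi\colon\Ga^m\to\Ga$ whose principal part $\Phi_0=\sum_jc_jx_j^{q_j}$ has no nontrivial zero over $K_s$ \cite[B.1.7, B.1.8, B.1.13]{cgp}. We may take the coefficients in $R$. The map $W/U_i\to W/U_{i+1}$ is a torsor under such a kernel. Over an affine open $V$ of its base, it is therefore given by an equation $\Phi(x)=c$ with $c\in\calO(V)$. By descending induction on $i$, it suffices to show that $x\in(K^{\sh})^m$ is bounded whenever $\Phi(x)$ is.

For $x\neq0$ put $\mu(x):=\min_jq_jv(x_j)$. We claim that $v(\Phi_0(x))-\mu(x)$ is bounded above. Let $q:=\max_jq_j$. The difference is unchanged when each $x_j$ is multiplied by $\pi^{q/q_j}$, so we may assume that $0\leq\mu(x)<q$. Then $x$ is integral and nonzero modulo $\pi^q$. Greenberg's theorem \cite[Th.\,1]{greenberg}, applied to the excellent henselian ring $R^{\sh}$, gives an integer $b$ such that every zero of $\Phi_0$ modulo $\pi^b$ is congruent modulo $\pi^q$ to a true zero. The only true zero is $0$, so $v(\Phi_0(x))<b$. This proves the claim.

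When $\mu(x)\leq0$, the terms of $\Phi-\Phi_0$ have valuation at least $\mu(x)/p$. Hence $v(\Phi(x))\to-\infty$ as $\mu(x)\to-\infty$, as required.
\end{proof}

For an extension $K/k$ and a $K$-group $H$, let $\fl(H/k)\subset\Lie(H)$ be the set of all vectors $df_t(\xi)$, where $T$ is a smooth connected $k$-variety, $t\in T(k)$, the $K$-morphism $f\colon T_K\to H$ sends $t$ to $1$, and $\xi$ is a {\em $k$-rational} tangent vector at $t$.

\begin{proposition}
\label{local}
Let $R\supset k$ be an excellent discrete valuation ring with fraction field $K$, and let $H$ be a $K$-group admitting sequences $(\ref{sequences})$.
\begin{itemize}
\item[(i)] The set $\fl(H/k)$ is bounded in $\Lie(H)$.
\item[(ii)] Some subgroup of finite index in $H(K)$ admits a homomorphism to $\Z^r$ with bounded kernel.
\end{itemize}
\end{proposition}

\begin{proof}
We adapt the treatment of split tori in \cite[\S10.1]{blr}. Let $\mathcal{W}$ be the N\'eron model of $W$. It is regular, so line bundles on $W$ extend to it. Hence the $\Gm^r$-torsor $H\to W$ extends to a $\Gm^r$-torsor $\mathcal{H}\to\mathcal{W}$, and $\mathcal{H}$ is a smooth $R$-scheme of finite type. For $\lambda\in\Z^r$, let $\pi^\lambda\in\Gm^r(K)\subset H(K)$ have the evident meaning.

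Let $Y$ be a smooth $R$-scheme of finite type whose two fibers are irreducible, and let $f\colon Y_K\to H$ be a morphism. We claim that
\begin{equation}
\label{extension}
\mbox{there is a unique $\lambda\in\Z^r$ such that $\pi^{-\lambda}f$ extends to a morphism $Y\to\mathcal{H}$.}
\end{equation}
Indeed, the induced map $Y_K\to W$ extends to $Y\to\mathcal{W}$ by the N\'eron property. The pullback of $\mathcal{H}$ amounts to $r$ line bundles on $Y$, and $f$ trivializes them over $Y_K$. The divisors of these trivializations are multiples of the special fiber, which is ${\rm div}(\pi)$. This proves (\ref{extension}). After changing the identification $\mathcal{H}_K=H$ by some $\pi^\lambda$, we may assume that $1\in\mathcal{H}(R)$.

(i) Let $\theta\in{\rm H}^0(H,\Omega^1_{H/K})\otimes_K\Lie(H)$ be the left-invariant Maurer--Cartan form. Since $\mathcal{H}$ is of finite type, there is an $R$-lattice $\Lambda\subset\Lie(H)$ with $\theta\in{\rm H}^0(\mathcal{H},\Omega^1_{\mathcal{H}/R})\otimes_R\Lambda$. Let $(T,t,f,\xi)$ be as in the definition of $\fl(H/k)$. As $T$ is geometrically integral, (\ref{extension}) applies to $Y=T_R$. By invariance, $f^*\theta=(\pi^{-\lambda}f)^*\theta$, and this is a $\Lambda$-valued form on $T_R$. Therefore $df_t(\xi)=(f^*\theta)(\xi)$ lies in $\Lambda$.

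(ii) Let $\mathcal{H}^0$ be the preimage of the identity component $\mathcal{W}^0$. Its fibers are geometrically irreducible. Apply (\ref{extension}) to $Y=\mathcal{H}^0\times_R\mathcal{H}^0$ and the multiplication map of $H$. Evaluating at $(1,1)$ shows that $\lambda=0$, so $\mathcal{H}^0(R)$ is closed under products. The preimage of $\mathcal{W}^0(R)$ in $H(K)$ is a subgroup of finite index. Each of its elements is uniquely of the form $\pi^\lambda h$ with $h\in\mathcal{H}^0(R)$. Since $\pi^\lambda$ is central, $\pi^\lambda h\mapsto\lambda$ is a homomorphism, and its kernel $\mathcal{H}^0(R)$ is bounded.
\end{proof}

For the rest of this section, $K/k$ is finitely generated. Fix a normal integral projective $k$-scheme $\overline{Y}$ with function field $K$. When passing to a finite extension of $K$, we replace $\overline{Y}$ by its normalization in that extension.

\begin{definition}
Let $V$ be a separated $K$-scheme of finite type. A set $\Sigma\subset V(K)$ is {\em almost integral} if it consists of $C$-points of a single model of $V$ of finite type over some finitely generated $k$-algebra $C$ with fraction field $K$. It is {\em globally bounded} if, in addition, it is bounded at every prime divisor of $\overline{Y}$.
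\end{definition}

Both properties are preserved by images, products, preimages under closed immersions, and finite extensions of $K$. An almost integral set is bounded at all but finitely many prime divisors. A globally bounded subset of $K=\A^1(K)$ lies in ${\rm H}^0(\overline{Y},\calO(D))$ for some Weil divisor $D$, so it spans a finite-dimensional $k$-vector space.

\begin{proposition}
\label{tangentfinite}
Let $H$ be a smooth connected solvable $K$-group not containing $\Ga$. Then every almost integral subset of $\fl(H/k)$ spans a finite-dimensional $k$-vector space.
\end{proposition}

\begin{proof}
We may replace $K$ by the finite extension of Lemma \ref{structure}. The subset is then globally bounded, by Proposition \ref{local}(i).
\end{proof}

Call a subgroup $\Delta'$ of a group $\Delta$ {\em large} if there is a finite chain of subgroups from $\Delta'$ to $\Delta$ in which each term either has finite index in the next, or is normal in the next with finitely generated abelian quotient. Largeness is transitive, and it is preserved by preimages and finite intersections. If a large subgroup has finite image in a quotient of $\Delta$, then that quotient is finitely generated.

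\begin{proposition}
\label{pointsfinite}
Let $G$ be a $K$-group of finite type such that $G^{\sm,0}$ is solvable and does not contain $\Ga$. Then every almost integral subgroup $\Delta\subset G(K)$ has a large subgroup that is globally bounded over some finite extension of $K$. If $G$ is unipotent, this subgroup may be taken of finite index.
\end{proposition}

\begin{proof}
Passing to a subgroup of finite index, we may assume that $\Delta\subset G^{\sm,0}(K)$. Extend $K$ as in Lemma \ref{structure}. There are only finitely many prime divisors at which $\Delta$ is unbounded. Intersect $\Delta$ with the kernels given by Proposition \ref{local}(ii) at these divisors. In the unipotent case $r=0$.
\end{proof}

To use global boundedness in a group that is not affine, we need one more observation.

\begin{lemma}
\label{charts}
Let $\Sigma\subset V(K)$ be globally bounded over some finite extension of $K$. Let $\varphi\colon V\to B$ be an affine $k$-morphism to a separated $k$-scheme of finite type, and suppose that $\varphi$ sends each point of $\Sigma$ to a closed point of $B$. Let $V'$ be the preimage of an affine open $B'\subset B$. Then each regular function on $V'$ maps $\Sigma\cap V'(K)$ into a finite-dimensional $k$-subspace of $K$.
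\end{lemma}

\begin{proof}
We may enlarge $K$ so that $\Sigma$ is globally bounded. The algebraic closure $k_1$ of $k$ in $K$ is finite over $k$. The image of $\Sigma\cap V'(K)$ in $B'(K)$ lies in $B'(k_1)$, so it is globally bounded. The graph of $\varphi$ is a closed immersion $V'\to V\times_KB'_K$. Hence $\Sigma\cap V'(K)$ is globally bounded in $V'$, and so is its image under any regular function.
\end{proof}

\section{Constructing the moduli spaces}
\label{existencesection}

In this section we prove all the assertions of Theorems \ref{mainconstant}, \ref{maingeneral} and \ref{mainreduced} except those about component groups. By Lemma \ref{galois}, our standing assumption $k=k_s$ is harmless. We keep the notation of \S\ref{criterionsection}.

Let $\eta$ be a generic point of $X$. Each family $(T,t,f)$ induces a morphism $f_\eta\colon T_{\kappa(\eta)}\to G_\eta$. Let $H_\eta\subset G_\eta$ be the Zariski closure of the image of $F(k)^0$. It is a smooth subgroup, and every $f_\eta$ factors through it because $T(k)$ is dense in $T_{\kappa(\eta)}$. Choose $f$ for which the closure of the image of $f_\eta$ has maximal dimension. By considering products, we see that this closure contains the image of every family. Thus $H_\eta$ is connected and is dominated by a single $f_\eta$. The image of $\fl$ in $\Lie(G_\eta)$ lies in $\fl(H_\eta/k)$.

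\begin{proof}[Proof of existence in Theorem $\ref{mainreduced}$]
Each $H_\eta$ is solvable, by hypothesis in case (ii) and by Lemma \ref{autosolvable}(ii) in case (i). The image of $\fl$ in $\Lie(H_\eta)$ is almost integral, since the elements of $\fl$ are regular on $X$. It is therefore finite-dimensional by Proposition \ref{tangentfinite}. Because $X$ is reduced, $\fl$ injects into $\prod_\eta\Lie(H_\eta)$. So $F^+$ exists by Proposition \ref{criterion}. A homomorphism $\Ga\to F^+$ induces the trivial homomorphism into each $G_\eta$, and is therefore trivial.
\end{proof}

We turn to Theorem \ref{maingeneral}. Thus $X$ is arbitrary, $G$ is a separated group scheme of finite presentation over $A=\calO(X)$, and $F=\calSec(G_X)$. The $A$-module $\omega$ is finitely presented, and $\Lie(F)=\Hom_A(\omega,A)$. The fields $\kappa(\eta)$ are now too big, since $G$ may acquire a copy of $\Ga$ over them. The next two lemmas allow us to work over $\kappa(\fp)$ instead.

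\begin{lemma}
\label{ringA}
The ideal $N$ is nilpotent, and every minimal prime $\fp$ of $A$ is the image of a generic point $\eta$ of $X$. The field $\kappa(\fp)$ is finitely generated over $k$, and $A/\fp$ lies in a finitely generated $k$-subalgebra of $\kappa(\fp)$. In particular, $\fp$ is essential if and only if $A/\fp$ is infinite-dimensional.
\end{lemma}

\begin{proof}
The nilradical of $\calO_X$ is nilpotent, and $N$ is the intersection of the finitely many primes $\ker(A\to\kappa(\eta))$. This proves the first sentence. As a subextension of $\kappa(\eta)$, the field $\kappa(\fp)$ is finitely generated. Choose a finitely generated $k$-algebra $C$ with fraction field $\kappa(\fp)$, and an integral affine neighborhood $V\subset X_{\red}$ of $\eta$ with $C\subset\calO(V)$. After inverting a nonzero element of $C$ in both rings, $\calO(V)$ is faithfully flat over $C$. Then $A/\fp\subset\calO(V)\cap\kappa(\fp)=C$. If $A/\fp$ is a field, it embeds in the residue field of a maximal ideal of $C$, so it is finite over $k$. The converse is clear.
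\end{proof}

\begin{lemma}
\label{descendfamily}
Let $\eta$ be a generic point of $X$ with image $\fp\in\Spec(A)$. For every family $(T,t,f)$, the morphism $f_\eta$ descends to a morphism $f_\fp\colon T_{\kappa(\fp)}\to G_{\kappa(\fp)}$.
\end{lemma}

\begin{proof}
Let $T_n$ be the $n$th infinitesimal neighborhood of $t$. The restriction of $f$ to $X\times T_n$ factors through the $n$th infinitesimal neighborhood of the identity section of $G$, which is an affine scheme. So this restriction factors through $\Spec(A)\times T_n$. Put $C:=\kappa(\eta)\otimes_{\kappa(\fp)}\kappa(\eta)$. Then the two pullbacks of $f_\eta$ to $T_C$ agree on every $(T_n)_C$. Their equalizer is closed. Over an affine neighborhood $T'$ of $t$, its ideal lies in $\bigcap_n(\mathfrak{m}_t^n\otimes_kC)=0$. Since $T'_C$ is schematically dense in $T_C$, the two pullbacks agree, and fpqc descent applies.
\end{proof}

It follows that $F(k)^0$ maps into $G(\kappa(\fp))$. The closure $H_\fp$ of its image descends $H_\eta$. So $H_\fp$ is smooth and connected, receives every $f_\fp$, and is dominated by one of them. Condition (c) of Theorem \ref{maingeneral} says that $H_\fp$ is solvable for every essential $\fp$.

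\begin{proof}[Proof of Theorem $\ref{maingeneral}$]
Suppose first that (a), (b) and (c) hold. There is an exact sequence
\[
0\longrightarrow\Hom_A(\omega,N)\longrightarrow\Lie(F)\longrightarrow\prod_{\fp\ {\rm minimal}}\Hom_A(\omega,A/\fp).
\]
By (a) and Proposition \ref{criterion}, it suffices to show that $\fl$ has finite-dimensional image in each factor on the right. If $\fp$ is maximal, the whole factor is finite-dimensional. If $\fp$ is essential, the image lies in $\fl(H_\fp/k)$, and it is almost integral by Lemma \ref{ringA}. By (b) and (c), Proposition \ref{tangentfinite} applies. So $F^+$ exists.

Conversely, suppose that $F^+$ exists, so that $\fl$ is finite-dimensional.

{\em Condition (a).} Suppose that $E:=\Hom_A(\omega,N)$ is infinite-dimensional. Since $N$ is nilpotent, there is a largest $m\geq0$ for which $N^mE$ is infinite-dimensional. By Lemma \ref{jets}(i), we may choose $Z$ so that $N^{m+1}E$ injects into the finite-dimensional $A$-module $\Lie(J_Z)$. The kernel $E'$ of $N^mE\to\Lie(J_Z)$ is then infinite-dimensional, and $NE'=0$. Thus the elements of $E'$ take values in the square-zero ideal $I:=\{a\in N\mid aN=0\}$. For $\xi\in E'$, the element
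\[
\xi x\in\Hom_A(\omega,I[x])=\ker\big(G(A[x])\to G((A/I)[x])\big)
\]
defines a family over $\A^1_k$ with tangent vector $\xi$. So $E'\subset\fl$, a contradiction.

{\em Condition (b).} Suppose that $\fp$ is essential and that $G_K$ contains $\Ga$, where $K:=\kappa(\fp)$. By (a), the annihilator of $\Hom_A(\omega,N)$ has finite codimension in $A$, so it is not contained in $\fp$. Hence $\Hom_{A_\fp}(\omega_\fp,N_\fp)=0$. The module $\omega_\fp$ surjects onto $K$, since $\Lie(G_K)\neq0$. The maximal ideal $N_\fp$ of $A_\fp$ is nilpotent, so it contains a copy of the module $K$ unless it is zero. We conclude that $N_\fp=0$, that is, $A_\fp=K$.

The inclusion of $\Ga$ therefore spreads out, for some $s\in A-\fp$, to an $A$-morphism $u\colon\A^1_{A_s}\to G$ with $u(0)=1$. We clear denominators as in Quillen's patching argument \cite{quillen}. The spectrum of
\[
A':=A\times_{A_s}A_s[x]=A\oplus xA_s[x]
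\]
is the pushout of $\Spec(A)$ and $\A^1_{A_s}$ along $\Spec(A_s)$ in the category of schemes \cite[Th.\,5.1]{ferrand}. So $u$ and the identity section glue to a point of $G(A')$. Now $A'$ is the direct limit of the polynomial rings $A[x_n]$ under $x_n\mapsto sx_{n+1}$, with $x_n$ mapping to $x/s^n$. Since $G$ is of finite presentation, we obtain an $A$-morphism $u'\colon\A^1_A\to G$ with $u'(0)=1$ and with $u'(x)=u(s^nx)$ over $A_s$, for some $n$. Its tangent vector $\xi\in\Lie(F)$ has nonzero image in $\Lie(G_K)$. For each $a\in A$, the formula $x\mapsto u'(ax)$ defines a family over $\A^1_k$ with tangent vector $a\xi$. So $\fl$ contains $A\xi$, which surjects onto a copy of $A/\fp$. This is again a contradiction.

{\em Condition (c).} Let $M$ be the identity component of $F^+$. Applying Lemma \ref{descendfamily} to the tautological family gives a morphism $M_{\kappa(\fp)}\to G_{\kappa(\fp)}$. It is a homomorphism with image $H_\fp$, as one checks over $\kappa(\eta)$. By (b) and Lemma \ref{autosolvable}(i), $H_\fp$ is solvable for essential $\fp$.

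Finally, if $k$ is perfect, then (b) implies (c) by Lemma \ref{autosolvable}(ii).
\end{proof}

\begin{proof}[Proof of the equivalences in Theorem $\ref{mainconstant}$ and Corollary $\ref{geomred}$]
For a $k$-group $G$ we have $\Hom_A(\omega,N)=\Lie(G)\otimes_kN$, so the two conditions labelled (a) agree. It remains to show that (b) implies (c). Let $K=\kappa(\fp)$ with $\fp$ essential. We have $(G_K)^{\sm}=(G^{\sm})_K$. Indeed, if $X_{\red}$ is geometrically reduced, then $K/k$ is separable and (G1) applies. If $G_{\red}$ is geometrically reduced, then both sides equal $(G_{\red})_K$. So Lemma \ref{autosolvable}(i) shows that, under (b),
\begin{equation}
\label{solvablefiber}
\mbox{$(G_K)^{\sm,0}$ is solvable.}
\end{equation}
This group contains $H_\fp$, which gives (c).

In the corollary, $N=0$, and there is no essential prime exactly when $A$ is finite-dimensional. If $G$ contains $\Ga$, then so does each $G_K$. If it does not, then $G^{\sm,0}$ is solvable by Lemma \ref{autosolvable}(i), and no $G_K$ contains $\Ga$ by (G1) and (G4).
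\end{proof}

\section{Component groups}
\label{componentsection}

We now complete the proofs of Theorems \ref{mainconstant} and \ref{mainreduced}. Call a subset of $F(k)$ {\em limited} if it is contained in $f(T(k))$ for some $k$-scheme $T$ of finite type and some $f\in F(T)$. We may replace $T$ by the closure of $T(k)$, which is geometrically reduced. So when $F^+$ exists, a limited set meets only finitely many of its components. It therefore suffices to find a large subgroup of $F(k)$ that is limited.

Our source of limited sets is the following remark. Let $C$ be a $k$-algebra, $V\subset\A^n_C$ a closed subscheme, and $E\subset C$ a finite-dimensional subspace. Expanding the equations of $V$ in a $k$-basis of $C$ yields a closed subscheme $T$ of the affine space $E^n$ and a $C$-morphism $T_C\to V$. The image of $T(k)$ is the set of points of $V(C)$ with coordinates in $E$.

\begin{proof}[End of the proof of Theorem $\ref{mainconstant}$]
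We may assume that $X$ is connected, hence geometrically connected. The morphisms into $G^0$ form a subgroup of finite index in $F(k)$. So we may assume that $G$ is connected and nontrivial, and then $N$ is finite-dimensional by (a). By (G2), there is an affine homomorphism $\varphi\colon G\to B$ onto an abelian variety. Cover $B$ by finitely many affine opens, and embed their preimages $G_j$ as closed subschemes of affine spaces.

The group of morphisms $(X_{\overline{k}})_{\red}\to B_{\overline{k}}$ is finitely generated modulo constants; see \cite[Th.\,5.2]{ros}, where this is deduced from a theorem of Rosenlicht. Hence the elements $g\in F(k)$ for which $\varphi g$ becomes constant on $(X_{\overline{k}})_{\red}$ form a large subgroup $\Delta$. For $g\in\Delta$, the image of $\varphi g$ is a single closed point. So $g$ factors through some $G_j$, and is thus a point of $G_j(A)$.

In particular, for each essential $\fp$, the restriction homomorphism $\Delta\to G(\kappa(\eta))$ lands in $G(\kappa(\fp))$, and its image is almost integral by Lemma \ref{ringA}. By (\ref{solvablefiber}) and Proposition \ref{pointsfinite}, there is a large subgroup $\Sigma\subset\Delta$ whose image in each $G(\kappa(\fp))$ is globally bounded over a finite extension. By Lemma \ref{charts}, the coordinates of the points of $\Sigma\cap G_j(A)$ span a finite-dimensional subspace of $A/\fp$. The same is trivially true for the minimal primes that are not essential. Since $N$ is finite-dimensional, these coordinates span a finite-dimensional subspace of $A$. So $\Sigma$ is limited.
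\end{proof}

For non-constant groups we first work at a generic point.

\begin{lemma}
\label{genericlimited}
In the situation of Proposition $\ref{pointsfinite}$, there are a $k$-scheme $T$ of finite type and a $K$-morphism $T_K\to G$ such that the image of $T(k)$ contains a large subgroup of $\Delta$. If $G$ is unipotent, this subgroup may be taken of finite index.
\end{lemma}

\begin{proof}
We may assume that $G$ is smooth and connected, and that $\Delta$ is globally bounded over a finite extension of $K$. Let $\varphi\colon G\to B$ be an affine homomorphism onto an abelian variety. Let $L:=K\overline{k}$, a purely inseparable extension of $K$, and let $\tau\colon(B_0)_L\to B_L$ be the $L/\overline{k}$-trace. Then $\tau$ has finite kernel, and the Lang--N\'eron theorem states that $B(L)/\tau(B_0(\overline{k}))$ is finitely generated \cite[\S\S6--7]{conrad}. Passing to a large subgroup, we may assume that $\varphi(\Delta)\subset\tau(B_0(\overline{k}))$. (This step changes nothing when $G$ is unipotent, as then $B=0$.)

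Let $V\subset G$ be the Zariski closure of $\Delta$. Then $\varphi$ maps $V_L$ into the image of $\tau$. Choose an isogeny $\sigma$ from this image to $(B_0)_L$ such that $\sigma\tau$ is multiplication by an integer. The morphism $\sigma\varphi\colon V_L\to(B_0)_L$ is affine and sends $\Delta$ into $B_0(\overline{k})$. Descend $B_0$ to a variety $B_1$ over a finite extension $k_1/k$, chosen so large that $\sigma\varphi$ descends to $K_1:=Kk_1$. We obtain an affine $k$-morphism $V_{K_1}\to B_1$ sending $\Delta$ to closed points.

Take the preimages of the members of a finite affine open cover of $B_1$. Since $K_1/K$ is purely inseparable, they descend to affine opens $V_j$ covering $V$. Embed each $V_j$ as a closed subscheme of an affine space over $K$. By Lemma \ref{charts}, applied over $K_1$, the coordinates of the points of $\Delta\cap V_j(K)$ span a finite-dimensional $k$-subspace of $K$. The remark at the start of this section now provides $T$.
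\end{proof}

\begin{proof}[End of the proof of Theorem $\ref{mainreduced}$]
For each generic point $\eta$, the image of $F(k)$ in $G(\kappa(\eta))$ is almost integral. Apply Lemma \ref{genericlimited} to each of these images, take the product of the resulting schemes, and spread out. We obtain a dense open $X'\subset X$, a $k$-scheme $T$ of finite type, a section $f\in G(X'\times T)$, and a large subgroup $\Sigma\subset F(k)$ whose elements all restrict on $X'$ to sections $f(t)$ with $t\in T(k)$. In the unipotent case $\Sigma$ has finite index.

Let $\Theta\subset T(k)$ be the set of $t$ for which $f(t)$ extends to $X$. It suffices to show that these extensions, which are unique, form a limited set. By Noetherian induction, we may assume that $T$ is integral and $\Theta$ is dense, and we are free to shrink $T$.

Let $\Gamma\subset G\times_kT$ be the schematic closure of the graph $\Gamma'$ of $f$. Cover $\Gamma$ by finitely many affine opens. On each one, choose a nonzerodivisor $h$ whose non-vanishing locus lies in $\Gamma'$. Shrink $T$ so that the zero schemes of these functions are $T$-flat. Then each $h$ remains a nonzerodivisor on the fibers, so $\Gamma'_t$ is schematically dense in $\Gamma_t$ for all $t$. For $t\in\Theta$, it follows that $\Gamma_t$ is the graph of the extension of $f(t)$, and so $\Gamma_t\to X$ is an isomorphism.

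The set of points of $T$ over which $\Gamma\to X\times T$ induces an isomorphism of fibers is constructible \cite[9.6.1]{ega}. It contains $\Theta$, so it contains the generic point. After shrinking $T$ once more, $\Gamma\to X\times T$ is thus an isomorphism \cite[8.10.5]{ega}. This says that $f$ extends to an element of $F(T)$, which completes the proof.
\end{proof}

\appendix

\section{Sharpness of the hypotheses}
\label{examplesection}

In this appendix we prove Theorem \ref{mainexamples}. All three examples come from division algebras. In the first, a finite-dimensional group of sections has so many conjugates that together they generate an infinite-dimensional one.

\begin{proof}[Proof of Theorem $\ref{mainexamples}${\rm (i)}]
Let $a\in k-k^p$, and let $\ell:=k(z)$ with $z^p=a$. Let $\mathscr{A}$ be the $k$-algebra generated by $\ell$ and an element $u$, subject to
\[
zu=(u+1)z.
\]
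This is the skew polynomial ring in $u$ over $\ell$ attached to the derivation $z\mapsto-z$. The element $t:=u^p-u$ is central, and $\mathscr{A}$ is free of rank $p^2$ over $k[t]$. Let $G:=\GL_1(\mathscr{A})$, a smooth affine group scheme over $\A^1=\Spec(k[t])$. Since $a\notin k_s^p$, Lemma \ref{galois} allows us to assume that $k=k_s$.

Let $T$ be a smooth connected $k$-variety. Filter $\mathscr{A}\otimes_k\calO(T)$ by the degree in $u$. The associated graded ring is the polynomial ring $\calO(T_\ell)[u]$, which is a domain. So every unit of $\mathscr{A}\otimes_k\calO(T)$ lies in $\calO(T_\ell)$. For $\calSec(G)$ we therefore have $\fl=\ell$, and $\calSec(G)^+$ exists by Proposition \ref{criterion}. In particular, by Theorem \ref{maingeneral}, the generic fiber does not contain $\Ga$.

Over $\A^1-\{0\}$, the element $u$ is a unit, because $u(u^{p-1}-1)=t$. The space $\fl$ still contains $z$, so it now contains all the conjugates
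\[
u^{-n}zu^n=(1+u^{-1})^nz\qquad(n\geq0).
\]
These are linearly independent over $k$, so $\calSec(G|_{\A^1-\{0\}})^+$ does not exist.
\end{proof}

Next we realize this group inside a constant, non-smooth one.

\begin{proof}[Proof of Theorem $\ref{mainexamples}${\rm (ii)}]
Put $n:=2p^4$, choose $p$-independent elements $a,b_0,b_1,\dots,b_n$ of $k$, and keep the notation above. A $k[t]$-basis of $\mathscr{A}$ identifies $G$ with the centralizer in $\GL_{p^2}$ of the right multiplications by $u$ and $z$. So $G$ is the stabilizer of a vector $w\in k[t]^n$ for the conjugation action of $\GL_{p^2}$ on pairs of matrices. This representation is defined over $\mathbf{F}_p$.

Let a superscript $(p)$ denote the entrywise $p$th power, and put $b:=(b_1,\dots,b_n)$. Define
\[
G':=\{(h,c)\in\GL_{p^2}\ltimes\Ga^n\mid h^{(p)}b+c^{(p)}=b\}.
\]
This is a $k$-subgroup scheme, being the preimage under Frobenius of the stabilizer of $b$. Let $k':=k(b_0^{1/p},\dots,b_n^{1/p})$, and put
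\[
y_i:=b_i^{1/p}-b_0^{1/p}w_i\in k'[t],\qquad X:=\Spec(k[t,y_1,\dots,y_n]),\qquad X^\circ:=\{t\neq0\}\subset X.
\]
Then $X$ is an integral affine curve. Its function field $K$ has degree at most $p^n$ over $k(t)$, while $K(b_0^{1/p})=k'(t)$ has degree $p^{n+1}$. So $b_0\notin K^p$.

Let $T$ be a smooth connected $k$-variety. Then $X\times T$ is integral, and its function field is separable over $K$, so $b_0$ is not a $p$th power there. With $y:=(y_1,\dots,y_n)$ we have $b=y^{(p)}+b_0w^{(p)}$, and hence
\[
h^{(p)}b+c^{(p)}-b=(hy+c-y)^{(p)}+b_0\,(hw-w)^{(p)}.
\]
On $X\times T$ or $X^\circ\times T$, this vanishes if and only if $hw=w$ and $c=y-hy$. Thus the closed immersion $G_X\to G'_X$, $h\mapsto(h,y-hy)$, identifies the families for the two groups, both over $X$ and over $X^\circ$.

Over $X$, the families take values in the units of $\mathscr{A}\otimes_kk'\otimes_k\calO(T)$. Since $a\notin k'^p$, the ring $\ell\otimes_kk'$ is a field, and the degree argument above gives $\fl\subset\ell\otimes_kk'$. Over $X^\circ$, the space $\fl$ contains all the conjugates of $z$ by powers of $u$, so it is infinite-dimensional. Proposition \ref{criterion} concludes the proof.
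\end{proof}

Finally, we show that finite generation can fail without solvability.

\begin{proof}[Proof of Theorem $\ref{mainexamples}${\rm (iii)}]
Let $R:=\C[x,y]$ and $K:=\C(x,y)$. Let $\mathscr{Q}$ be the $R$-algebra with basis $1,i,j,ij$, where $i^2=x^2-1$, $j^2=y^2-1$ and $ij=-ji$. The quaternion algebra $\mathscr{Q}_K$ is a division algebra, because its residue along $x=1$ is the class of the non-square $y^2-1\in\C(y)$. Let $G_1$ be the $R$-group of elements of reduced norm $1$. Let $G$ be its congruence subgroup of level $x$, that is, the smooth affine $R$-group
\[
G:=\{\alpha\in\mathscr{Q}\mid{\rm Trd}(\alpha)+x\,{\rm Nrd}(\alpha)=0\},\qquad\alpha*\beta:=\alpha+\beta+x\alpha\beta.
\]
The map $\alpha\mapsto1+x\alpha$ identifies $G(R)$ with the kernel of $G_1(R)\to G_1(R/x)$. The common generic fiber $\SL_1(\mathscr{Q}_K)$ contains neither $\Ga$ nor $\Gm$. By Lemma \ref{constantmaps}, all families are trivial. So $\calSec(G)^+$ and $\calSec(G_1)^+$ exist and are the constant groups $G(R)$ and $G_1(R)$.

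Let $K_v$ be the completion of $K$ along the line at infinity. Then $x^2-1=x^2(1-x^{-2})$ is a square in $K_v$. So $G_1(R)$ embeds in $\SL_2(K_v)$, and it acts without inversions on the associated tree, with bounded vertex stabilizers \cite[Ch.\,II, \S1]{serre}. The coordinates of the elements of such a stabilizer are polynomials of bounded degree. The stabilizer is thus limited, and hence finite, because $\calSec(G_1)^+$ is constant.

The elements $g_1:=x+i$ and $g_2:=y+j$ lie in $G_1(R)$. Their traces are non-constant, so they have infinite order, and $g_2$ still has infinite order modulo $x$. Since $g_1^2\equiv-1\pmod{x}$, we have $1\neq g_1^4\in G(R)$. The group $G(R)$ is torsion-free, because $(1+x^m\alpha)^n\equiv1+nx^m\alpha\pmod{x^{m+1}}$ for $m\geq1$. Hence $G(R)\rtimes\langle g_2\rangle$ is torsion-free. It therefore acts freely on the tree, so it is a free group \cite[Ch.\,I, \S3.3]{serre}. Its subgroup $G(R)$ is nontrivial, normal and of infinite index. By a theorem of Schreier \cite[Ch.\,I, \S3]{lyndonschupp}, such a subgroup of a free group is free of infinite rank.
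\end{proof}

\end{document}
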